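\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Nordhaus-Gaddum inequalities for $q$]{Nordhaus-Gaddum inequalities for the minimum number of distinct eigenvalues of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q(G)$ be the least number of distinct eigenvalues of a real symmetric matrix with graph $G$. We prove the conjecture of Levene, Oblak and \v Smigoc that $q(G)+q(G^c)\le |G|+2$ for all but four graphs, and show that for $|G|\ge7$ equality holds only for paths and their complements. For $|G|\ge6$ the inequality remains true when the matrices are required to have the Strong Spectral Property. We also prove that $q(G)q(G^c)=O(|G|)$, which is best possible up to the constant.
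\end{abstract}
\maketitle

\section{Introduction}

For a finite simple graph $G$, let $S(G)$ be the set of real symmetric matrices, indexed by $V(G)$, whose off-diagonal entries are nonzero exactly on the edges of $G$. Write $q(A)$ for the number of distinct eigenvalues of $A$, and put
\[q(G)=\min\{q(A)\colon A\in S(G)\}.\]
This is one of the basic parameters of the inverse eigenvalue problem for graphs; see \cite{AACFMN,BFHHLS,BHPRT}. Nordhaus and Gaddum \cite{NG} estimated the sum and the product of the chromatic numbers of a graph $G$ and its complement $G^c$. Levene, Oblak and \v Smigoc proposed the following counterpart for $q$. Here $T_{2,2}$ is a triangle with leaves attached at two different vertices.

\begin{conjecture}[{\cite[Conjecture 1.2]{LOS}}]\label{conj}
The graphs that violate
\begin{equation}\label{eq:sum}
q(G)+q(G^c)\le |G|+2
\end{equation}
are exactly $P_4$, $P_5$, $P_5^c$ and $T_{2,2}$.
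\end{conjecture}

They verified this for several classes, including bipartite graphs, unicyclic graphs, graphs with $q(G)\le4$ or $q(G)\ge|G|-1$, and, with a computer search at order $7$, all graphs of order at most $7$. Later work has given further information on complements of bipartite graphs \cite{BFFNRT}, and the bound $q(G)\le4$ for cographs \cite{AFHST}, which settles the conjecture for that class. To our knowledge the general case has remained open.

We prove the conjecture in a stronger form and determine the extremal graphs. Let $q_S(G)\ge q(G)$ be the minimum of $q(A)$ over those $A\in S(G)$ that have the Strong Spectral Property, which is recalled below.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} is true. Moreover:
\begin{enumerate}
\item if $|G|\ge6$, then $q_S(G)+q_S(G^c)\le|G|+2$;
\item if $|G|\ge7$, then equality holds in \eqref{eq:sum} if and only if $G$ or $G^c$ is a path.
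\end{enumerate}
\end{theorem}

Neither $6$ nor $7$ can be lowered (Remark~\ref{rem:sharp}). The proof needs no computer search, so it also answers the first question in \cite[Remark 5.12]{LOS}. Our second result shows that the sum is far below $|G|$ unless one of its two terms is small.

\begin{theorem}\label{thm:product}
There is an absolute constant $C$ such that every graph satisfies
\[q(G)\,q(G^c)\le q_S(G)\,q_S(G^c)\le C|G|.\]
\end{theorem}

This has the right order of magnitude over the whole range of values of $q(G)$ (Remark~\ref{rem:product}).

In Section~\ref{sec:con} we give conditions under which vertices can be added to a graph without each of them costing a new eigenvalue. Section~\ref{sec:small} treats graphs with $q_S(G)\ge|G|-2$. In Section~\ref{sec:conj} we find two vertices that save an eigenvalue in $G$ and in $G^c$ simultaneously, and deduce Theorem~\ref{thm:main} by induction. Theorem~\ref{thm:product} is proved in Section~\ref{sec:prod}.

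\subsection{Notation}

We write $N(v)$ for the set of neighbours of $v$, $G[U]$ for the subgraph induced on $U$, and $G-v$, $G-U$ for deletion of vertices. Subgraphs need not be induced. The number of neighbours of $v$ that lie in a triangle with $v$ is denoted by $t_G(v)$. When $G$ and $G^c$ are considered together, the edges of $G$ are called \emph{red} and those of $G^c$ \emph{blue}. Two vertices of a cycle are \emph{antipodal} if they split it into two arcs of equal length.

The standard basis vectors are $e_i$, the restriction of a vector $x$ to a set $T$ of coordinates is $x|_T$, and $A^+$ is the Moore--Penrose inverse of $A$. The spectrum $\sigma(A)$ is a multiset. A \emph{generic} element of a vector space is one that avoids finitely many proper subspaces.

\subsection{Preliminaries}

A matrix $A\in S(G)$ has the \emph{Strong Spectral Property} (SSP) if no nonzero symmetric matrix that vanishes on the diagonal and on the edges of $G$ commutes with $A$. This notion is due to Barrett et al.\ \cite{BFHHLS}. We call $A\in S(G)$ \emph{optimal} if it has the SSP and $q(A)=q_S(G)$.

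\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \cite[Theorem 34]{BFHHLS} The matrix $A_1\oplus A_2$ has the SSP if and only if $A_1$ and $A_2$ have the SSP and no common eigenvalue.
\item \cite[Minor Monotonicity Theorem]{BBF} If $H$ is a minor of $G$ and $A\in S(H)$ has the SSP, then some $B\in S(G)$ has the SSP and $\sigma(A)\subseteq\sigma(B)$.
\end{enumerate}
\end{theorem}

It is convenient to count the eigenvalues saved, so we put
\[s(G)=|G|-q_S(G)\ge0.\]
Adding a multiple of $I$ preserves the SSP, so Theorem~\ref{thm:known} gives
\begin{equation}\label{eq:minor}
s(G)\ge s(H_1)+s(H_2)\quad\text{if the disjoint union $H_1\cup H_2$ is a minor of $G$.}
\end{equation}
In particular, $s$ is minor monotone and $q_S(G)\le q_S(G-v)+1$. We use these facts without further comment.

We shall also need the following three results.

\begin{theorem}[{\cite[Theorem 51]{BFHHLS}; see \cite[Theorem 4.1]{LOS}}]\label{thm:n-1}
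If $q(G)\ge|G|-1$, then $G$ is a path together with one more vertex of degree at most $1$, or a path with an extra edge between two vertices at distance $2$. Only paths have $q(G)=|G|$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.5]{LOS}}]\label{thm:T}
If $G$ is a path on at least $7$ vertices with an extra edge between two vertices at distance $2$, then $q_S(G^c)=2$.
\end{theorem}

\begin{theorem}[{\cite{CS}}]\label{thm:ramsey}
If $|G|=8$, then $G$ or $G^c$ contains a $6$-cycle.
\end{theorem}

\section{Constructions}\label{sec:con}

Let $A$ be symmetric and let $N$ be a set of coordinates. We say that $\lambda\in\R$ is \emph{admissible for $N$} if every nonzero vector in $\ker(A-\lambda I)$ has at least two nonzero entries in $N$. Numbers outside $\sigma(A)$ are always admissible.

Our starting point is a version of the Augmentation Lemma \cite[Lemma 7.5]{BBF}; see also the liberation sets of \cite{LinOS}. We include a proof because we need to follow the new eigenvector.

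\begin{lemma}\label{lem:aug}
Let $A\in S(G-v)$ have the SSP and let $\lambda$ be admissible for $N(v)$. Put $E=\ker(A-\lambda I)$, and let $L$ be the space of vectors in $E^\perp$ that are supported in $N(v)$. Then a generic $b\in L$ has support exactly $N(v)$.

For any such $b$, put $z=(A-\lambda I)^+b$. There is a smooth curve of orthogonal matrices with $Q(0)=I$ and $Q'(0)e_v=\binom{-z}{0}$ such that
\[A(\tau)=Q(\tau)\bigl(A\oplus(\lambda)\bigr)Q(\tau)^T\]
lies in $S(G)$ and has the SSP for all small $\tau\ne0$.
\end{lemma}

\begin{proof}
If every $b\in L$ vanished at some $i\in N(v)$, then $e_i\in L^\perp$ would agree on $N(v)$ with a vector in $E$. Admissibility excludes this, and the first assertion follows.

Put $M=A\oplus(\lambda)$. Let $\mathcal X$ be the space of symmetric matrices that vanish on the diagonal and on the edges of $G$, and let $\pi$ be the orthogonal projection onto $\mathcal X$. If $X=\left(\begin{smallmatrix}X_0&x\\x^T&0\end{smallmatrix}\right)\in\mathcal X$ commutes with $M$, then $[A,X_0]=0$ and $x\in E$. Thus $X_0=0$ by the SSP, and $x=0$ because $x$ vanishes on $N(v)$. So $X\mapsto[M,X]$ is injective on $\mathcal X$.

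Since $\tr(X[K,M])=\tr(K[M,X])$, it follows that $K\mapsto\pi([K,M])$ maps the skew-symmetric matrices onto $\mathcal X$. Hence the orthogonal matrices $Q$ with $\pi(QMQ^T)=0$ form a manifold near $I$, whose tangent space at $I$ is the kernel of this map. For
\[K=\mat{0&-z\\z^T&0}\quad\text{we have}\quad[K,M]=\mat{0&b\\b^T&0},\]
so $K$ is a tangent vector. Take a curve in the manifold with $Q(0)=I$ and $Q'(0)=K$. Then $\pi(A(\tau))=0$ and $A(\tau)=M+\tau[K,M]+O(\tau^2)$, so $A(\tau)\in S(G)$ for small $\tau\ne0$. The map $X\mapsto[A(\tau),X]$ is still injective on $\mathcal X$ for small $\tau$, and this is the SSP.
\end{proof}

In particular, if an optimal matrix for $G-v$ has an eigenvalue that is admissible for $N(v)$, then $s(G)\ge s(G-v)+1$. The difficulty is that we know almost nothing about the eigenvectors of an optimal matrix. The next three lemmas have purely combinatorial hypotheses. In the first we create a suitable eigenvalue and use it at once.

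\begin{definition}
Let $u,v$ be distinct vertices of $G$ and let $H=G-\{u,v\}$. A vertex is \emph{visible from $u$} if it equals $u$, or if it is joined to some neighbour of $u$ by a unique shortest path in $H$, possibly of length $0$.
\end{definition}

Every vertex within distance $2$ of $u$ in $G-v$ is visible from $u$.

\begin{lemma}\label{lem:pair}
If $v$ has two neighbours visible from $u$, then
\[s(G)\ge s(G-\{u,v\})+1.\]
\end{lemma}

\begin{proof}
Let $A$ be optimal for $H=G-\{u,v\}$. If $i$ and $w$ are joined by a unique shortest path in $H$, of length $d$, then $(A^d)_{wi}\ne0$. Expanding at infinity shows that the $(w,i)$ entry of $(A-\lambda I)^{-1}$ is then a nonzero rational function of $\lambda$. Choose $\lambda\notin\sigma(A)$ at which none of these functions vanishes. For a generic $b$ supported on the neighbours of $u$ in $H$, the vector $z=(A-\lambda I)^{-1}b$ is nonzero at every visible vertex of $H$.

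Use Lemma~\ref{lem:aug} to add $u$. We obtain a matrix in $S(G-v)$ with the SSP and $q(A)+1$ distinct eigenvalues. The eigenvalue $\lambda$ is simple, and its eigenvector $Q(\tau)e_u=e_u-\tau\binom z0+O(\tau^2)$ is nonzero at all visible vertices. So $\lambda$ is admissible for $N(v)$, and a second application of Lemma~\ref{lem:aug} gives $q_S(G)\le q_S(H)+1$.
\end{proof}

\begin{lemma}\label{lem:tri}
For every vertex $v$ we have $s(G)\ge\min\{s(G-v)+1,\ t_G(v)\}$.
\end{lemma}

\begin{proof}
Let $N$ be the set of neighbours of $v$ that lie in a triangle with $v$. Every vertex of $N$ has a neighbour in $N$. Let $A$ be optimal for $G-v$. If one of its eigenvalues is admissible for $N$, then Lemma~\ref{lem:aug} applies. Otherwise each distinct eigenvalue $\lambda$ has an eigenvector $x_\lambda$ with at most one nonzero entry in $N$. These vectors are pairwise orthogonal.

Suppose that a nonzero combination $y=\sum c_\lambda x_\lambda$ is supported in $N$, and choose $i$ with $y_i\ne0$. Let $Z$ be the span of those $x_\lambda$ that are nonzero at $i$. This space is $A$-invariant, and its elements vanish on $N\setminus\{i\}$. The orthogonal projection $y'$ of $y$ onto $Z$ is the corresponding part of the sum, so $y'_i=y_i$ and
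\[\|y'\|^2=y^Ty'=y_i^2.\]
Hence $y'=y_ie_i$, and so $Ae_i\in Z$. This is impossible, since $i$ has a neighbour in $N$.

The restrictions of the $x_\lambda$ to $V(G-v)\setminus N$ are therefore linearly independent. Thus $q_S(G)\le q(A)+1\le|G|-|N|$.
\end{proof}

The all-ones matrix shows that $s(K_n)\ge n-2$. By \cite[Table 1]{BBF} we also have $s(K_{1,3})\ge1$ and $s(C_4)\ge2$.

\begin{lemma}\label{lem:univ}
If $v$ has degree at least $\max\{3,|G|-2\}$, then $s(G)\ge s(G-v)+1$.
\end{lemma}

\begin{proof}
As $G$ contains $K_{1,3}$, we may assume that $s(G-v)\ge1$. Let $A$ be optimal for $G-v$. By Theorem~\ref{thm:known}(1), distinct components of $G-v$ share no eigenvalue, so some component $H$ carries a multiple eigenvalue. Hence $|H|\ge3$. The block of $A$ on $H$ has at least two distinct eigenvalues, and their eigenspaces for $A$ are supported in $H$.

Choose a vertex $w$ of $G-v$ such that all other vertices of $G-v$ lie in $N(v)$. If neither of the two eigenvalues is admissible for $N(v)$, then they have eigenvectors with at most one nonzero entry outside $w$. Since $H$ is connected, neither is a multiple of a standard basis vector. Their supports are therefore $\{w,i\}$ and $\{w,j\}$, and orthogonality forces $i=j$. The span of $e_w$ and $e_i$ is then $A$-invariant, which is impossible because $H$ is connected and $|H|\ge3$. So Lemma~\ref{lem:aug} applies.
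\end{proof}

We next record the small graphs that we need. Values of $q$ for graphs of this size are known \cite{BBF,BHPRT}; we give proofs to make the SSP explicit. The \emph{campstool} is a triangle with two leaves attached at the same vertex, and $K_{2,4}^-$ is $K_{2,4}$ with one edge removed.

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item The campstool has $s\ge2$.
\item A graph on five vertices with at most two non-edges has $s\ge3$.
\item $s(K_{2,4}^-)\ge3$, $s(C_6)\ge3$ and $s(C_6^c)\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:tri} at a vertex of degree $2$. For (2), we may assume that there are exactly two non-edges. Apply Lemma~\ref{lem:univ} at a vertex lying in just one of them; the other four vertices contain $C_4$.

For the first two graphs in (3) we use matrices $A=\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$. A symmetric matrix $\left(\begin{smallmatrix}X_1&Y\\Y^T&X_2\end{smallmatrix}\right)$ commutes with $A$ exactly when $BY^T$ and $B^TY$ are symmetric and $X_1B=BX_2$. To test the SSP, we take $X_1,X_2$ with zero diagonal and $Y$ supported on the zero entries of $B$.

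For $K_{2,4}^-$, let the rows of $B$ be $u^T=(2,2,2,0)$ and $w^T=(1,1,-2,\sqrt6)$. Then $BB^T=12I$, so $q(A)=3$. Symmetry of $B^TY$ gives $Y=0$. Let $\xi$ be the off-diagonal entry of $X_1$, and write $X_2=(x_{ij})$. Then $X_2u=\xi w$ and $X_2w=\xi u$. The first equation gives $x_{12}=\xi$ and $x_{13}=x_{23}=-\xi/2$. The second gives $(X_2w)_4=0$ and
\[0=w^TX_2w=2(x_{12}-2x_{13}-2x_{23})=6\xi.\]
So $\xi=0$, and $X_2w=0$ now gives $X_2=0$.

For $C_6$, take
\[B=\mat{0&-2&1\\2&0&-1\\-1&1&0}.\]
The eigenvalues of $BB^T$ are $6,6,0$, so $q(A)=3$. Here $Y$ is diagonal, and symmetry of $BY$ says that any two of its diagonal entries sum to zero. Hence $Y=0$. The off-diagonal entries of $X_1B=BX_2$ give $X_1=X_2=\xi\left(\begin{smallmatrix}0&2&1\\2&0&1\\1&1&0\end{smallmatrix}\right)$ for some $\xi$, and the $(1,1)$ entry then reads $3\xi=-3\xi$.

Finally, $C_6^c$ consists of two triangles joined by a matching. Let $\mathbf1\in\R^3$ be the all-ones vector, let $M=I-\frac23\mathbf1\mathbf1^T$, and put $A=\left(\begin{smallmatrix}M&I\\I&-M\end{smallmatrix}\right)\in S(C_6^c)$. Then $A^2=2I$. If $\left(\begin{smallmatrix}0&Y\\Y^T&0\end{smallmatrix}\right)$ commutes with $A$, then $Y=Y^T$ and $MY=-YM$. Thus $Y$ maps each eigenspace of $M$ into the other, so $Y=\mathbf1y^T+y\mathbf1^T$ for some $y$. If $Y$ has zero diagonal, then $y=0$.
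\end{proof}

\begin{corollary}\label{cor:cycle}
Let $C$ be a cycle in $G$, and let $u,v$ be two vertices outside $C$, each with at least two neighbours in $V(C)\cup\{u,v\}$. Then $s(G)\ge s(C)+1$, except possibly when $u$ and $v$ are adjacent, each has exactly one neighbour on $C$, and these two neighbours are antipodal.
\end{corollary}

\begin{proof}
Delete the chords of $C$ and all vertices outside $V(C)\cup\{u,v\}$. Two vertices of $C$ are joined by a unique shortest path in $C$ unless they are antipodal. So if $u$ has two neighbours on $C$, then all of $C$ is visible from $u$, and Lemma~\ref{lem:pair} applies. The same holds with $u$ and $v$ exchanged. Otherwise $u$ and $v$ are adjacent and have one neighbour each on $C$. Unless these are antipodal, both neighbours of $v$ are visible from $u$.
\end{proof}

\section{Complements of graphs with \texorpdfstring{$q_S(G)\ge|G|-2$}{qS(G) at least |G|-2}}\label{sec:small}

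The aim of this section is Proposition~\ref{prop:sparse}. Vertices of degree at most $1$ can be handled by applying Lemma~\ref{lem:univ} to the complement, so we begin with graphs that have none.

\begin{lemma}\label{lem:core}
Let $G$ have order $n\ge6$, minimum degree at least $2$, and $s(G)\le2$.
\begin{enumerate}
\item If $n=6$, then $G^c$ contains $C_6$.
\item If $n\ge7$, then $G$ has no $4$-cycle, and $t_{G^c}(v)\ge n-3$ for some vertex $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a longest cycle of $G$. Since $s(C_6)\ge3$, we have $|C|\le5$.

Suppose first that $|C|\in\{4,5\}$. Then $s(C)\ge2$, so $F=G-V(C)$ is a forest by \eqref{eq:minor}. If $F$ has an edge, take a maximal nontrivial path in $F$. Its ends are leaves of $F$, so each has a neighbour on $C$. These neighbours are not antipodal, as $C$ is a longest cycle. Contracting the path to an edge and applying Corollary~\ref{cor:cycle} gives $s(G)\ge3$. If $F$ has no edge and $|F|\ge2$, the corollary again gives $s(G)\ge3$.

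Hence $n=6$ and $|C|=5$, and the sixth vertex has two non-consecutive neighbours on $C$. So $G$ contains a $4$-cycle $1,2,3,4$ and a path $1,u,v,3$. There is no further edge at $u$ or $v$, by Corollary~\ref{cor:cycle}. The edge $13$ would make $3$ visible from $u$ and give $s(G)\ge3$, and the edge $24$ would create a $6$-cycle. Therefore $u,3,1,v,2,4$ is a $6$-cycle in $G^c$.

Suppose now that every cycle of $G$ is a triangle. Then each block is an edge or a triangle, and there are at least two end-blocks, both of them triangles. Write them as $\{a,a',c\}$ and $\{b,b',d\}$, where $a,a',b,b'$ have degree $2$.

Let $n=6$. If $c=d$, then the sixth vertex has degree at most $1$. So the two triangles are disjoint. At most one edge joins them, and hence $G^c$ contains $C_6$.

Let $n\ge7$. The vertex $a$ has $n-3$ blue neighbours. If $t_{G^c}(a)<n-3$, then one of them is joined in red to the other $n-4\ge3$. This vertex is neither $b$ nor $b'$, so it is a red neighbour of $b$ and must be $d$. Thus $d\ne c$, and $d$ is joined in red to every other vertex outside $\{a,a',c\}$. If also $t_{G^c}(b)<n-3$, then by symmetry all vertices outside the two triangles are common red neighbours of $c$ and $d$. As $G$ has no $4$-cycle, there is just one such vertex $v$, and $n=7$. The blue neighbours of $v$ are $a,a',b,b'$, so $t_{G^c}(v)=4$.
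\end{proof}

\begin{lemma}\label{lem:six}
Suppose that $|G|=6$, $s(G)\le2$ and $s(G^c)\le2$. Then $G$ consists of an induced path $x,y,z,w$ and two vertices $p,p'$ that are adjacent to $y$ and $z$ but not to $x$ or $w$. The edge $pp'$ may or may not be present.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core}(1), there are a vertex $x$ of red degree at most $1$ and a vertex $y$ of blue degree at most $1$. The conclusion is invariant under complementation, so we may assume that $xy$ is red. Let $W$ consist of the other four vertices. All edges from $x$ to $W$ are blue, and at most one edge from $y$ to $W$ is blue.

Suppose that all edges from $y$ to $W$ are red. By Lemma~\ref{lem:small}(2), applied to the blue graph on $W\cup\{x\}$, the set $W$ spans at least three red edges. So some $a\in W$ has two red neighbours in $W$, and $t_G(a)\ge3$. If $W\setminus\{a\}$ spans a red edge, then $G-a$ contains a campstool, and Lemma~\ref{lem:tri} gives $s(G)\ge3$. If it does not, then $G$ contains $K_{2,4}^-$ with smaller part $\{y,a\}$. Both are contradictions.

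Hence $yw$ is blue for exactly one $w\in W$. If the three edges from $w$ to $W\setminus\{w\}$ are all red, then there is a red $K_{2,4}^-$ with smaller part $\{y,w\}$. If they are all blue, then there is a blue one with smaller part $\{x,w\}$. So we may write $W=\{w,z,p,p'\}$ with $wz$ red and $wp$ blue.

Suppose that $wp'$ is red, so that $y,z,w,p'$ is a red $4$-cycle. Apply Lemma~\ref{lem:pair} to $G$ with $(u,v)=(x,p)$. Since $y,z,p'$ are visible and $py$ is red, both $pz$ and $pp'$ must be blue. Then $x,w,p,z$ is a blue $4$-cycle, and the blue neighbours $x,p$ of $p'$ are at blue distance $2$ from $y$, through $w$. Lemma~\ref{lem:pair} with $(u,v)=(y,p')$ gives $s(G^c)\ge3$, a contradiction.

So $wp'$ is blue, and $x,p,w,p'$ is a blue $4$-cycle. Apply Lemma~\ref{lem:pair} to $G^c$ with $(u,v)=(y,z)$. Since $x,p,p'$ are visible and $zx$ is blue, both $zp$ and $zp'$ must be red. This is the stated configuration.
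\end{proof}

\begin{proposition}\label{prop:sparse}
\begin{enumerate}
\item If $|G|\ge6$ and $s(G)=0$, then $q_S(G^c)\le2$.
\item If $|G|\ge7$ and $s(G)\le2$, then $q_S(G^c)\le3$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n=|G|$ in both parts.

In (1), the graph $G$ has no cycle and no $K_{1,3}$, so it is a union of paths. If $n=6$, then $G^c$ contains $C_6^c$ and Lemma~\ref{lem:small}(3) applies. If $n>6$, delete a vertex of degree at most $1$ and apply Lemma~\ref{lem:univ} to $G^c$.

For (2), let $v$ be a vertex of degree at most $1$ if there is one, and otherwise the vertex from Lemma~\ref{lem:core}(2). By Lemma~\ref{lem:univ} or Lemma~\ref{lem:tri}, respectively,
\[q_S(G^c)\le\max\{q_S(G^c-v),3\}.\]
Since $s(G-v)\le2$, this completes the induction step for $n\ge8$. It also settles $n=7$, unless $G-v$ has the form in Lemma~\ref{lem:six}.

In that case $G$ contains the $4$-cycle $y,p,z,p'$, so $v$ has degree at most $1$ by Lemma~\ref{lem:core}(2). The set $\{x,w,p,p',v\}$ spans at most two red edges, and hence $s(G^c-\{y,z\})\ge3$. Reversing the path if necessary, we may assume that $vz$ is blue. Then $x$ and $v$ are blue neighbours of $z$. Both are within distance $2$ of $y$ in $G^c-z$, because $yw$, $wx$ and at least one of $vy$, $vw$ are blue. Lemma~\ref{lem:pair} gives $s(G^c)\ge4$, as required.
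\end{proof}

\section{Proof of the conjecture}\label{sec:conj}

The following reduction is the main step of the proof.

\begin{proposition}\label{prop:reduce}
Suppose that $|G|\ge7$ and that both $G$ and $G^c$ contain a cycle. Then there are distinct vertices $u,v$ such that $H=G-\{u,v\}$ satisfies
\[s(G)\ge s(H)+1\quad\text{and}\quad s(G^c)\ge s(H^c)+1.\]
\end{proposition}

\begin{proof}
We find $u,v$ that satisfy the hypothesis of Lemma~\ref{lem:pair} in both colours. Call a cycle \emph{short} if its length is $3$ or $4$.

Suppose first that there are a short red cycle $C$ and a short blue cycle $D$. We claim that some vertex $v$ lies on short cycles of both colours. This is clear if $C$ and $D$ meet. Otherwise, since $|C||D|>|C|+|D|$, either a vertex of $D$ has two red neighbours on $C$, or a vertex of $C$ has two blue neighbours on $D$. That vertex has the required property.

A short red cycle through $v$ contains a vertex $a\ne v$ such that two red neighbours of $v$ are within distance $1$ of $a$ in $G-v$. Define $b$ in the same way for blue. If $a=b$, take $u=a$. If $ab$ is red, take $u=b$, and if $ab$ is blue, take $u=a$. In each colour, two neighbours of $v$ are then within distance $2$ of $u$ after $v$ is deleted, so they are visible.

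In the remaining case we may assume that $G$ has girth $g\ge5$. Let $C$ be a red cycle of length $g$; it has no red chord. We choose $u,v$ at distance $\lfloor g/2\rfloor$ on $C$ with a common blue neighbour $w$. This is possible if $C$ is not spanning, since a vertex $w$ outside $C$ has at most one red neighbour on $C$. It is also possible if $C$ is spanning, since then $g\ge7$.

As $u,v,w$ form a blue triangle, the hypothesis holds in blue. The graph $C-\{u,v\}$ consists of two paths, each of length less than $g/2$, and each joining a neighbour of $u$ to a neighbour of $v$. By the definition of $g$, both are unique shortest paths. So the hypothesis also holds in red.
\end{proof}

One more base case is needed for the characterisation of equality.

\begin{lemma}\label{lem:eight}
If $|G|=8$, then $s(G)\ge4$ or $s(G^c)\ge4$.
\end{lemma}

\begin{proof}
Suppose not. If $v$ has red degree at most $1$, then $s(G^c-v)\le2$ by Lemma~\ref{lem:univ}, so $s(G-v)\ge4$ by Proposition~\ref{prop:sparse}(2). Hence $G$ has minimum degree at least $2$, and so does $G^c$ by symmetry.

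By Theorem~\ref{thm:ramsey} we may assume that $G$ contains a $6$-cycle $C$. The other two vertices must be in the exceptional position of Corollary~\ref{cor:cycle}. So they have degree $2$ and lie on a path of length $3$ between antipodal vertices of $C$. Any two of the three resulting paths of length $3$ form a $6$-cycle, so the same argument shows that all six inner vertices of these paths have degree $2$. They induce a perfect matching in $G$. Hence $G^c$ contains $C_6^c$ and $s(G^c)\ge4$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:s}
Let $|G|=n\ge6$. Then $s(G)+s(G^c)\ge n-2$. If $n\ge7$ and both $s(G)$ and $s(G^c)$ are at least $2$, then $s(G)+s(G^c)\ge n-1$.
\end{theorem}

\begin{proof}
Assume that $s(G)\le s(G^c)$. If $s(G)=0$, use Proposition~\ref{prop:sparse}(1). Let $n=6$. If $s(G)\ge2$ there is nothing to prove. If $s(G)=1$, then $G$ has no $4$-cycle, so $s(G^c)\ge3$ by Lemma~\ref{lem:six}.

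For $n\ge7$ we use induction on $n$. If $s(G)\in\{1,2\}$, then Proposition~\ref{prop:sparse}(2) gives $s(G^c)\ge n-3$, which proves both assertions. So let $s(G)\ge3$; we must show that the sum is at least $n-1$. This is immediate for $n=7$ and follows from Lemma~\ref{lem:eight} for $n=8$.

Let $n\ge9$. If one of $G$, $G^c$ is a forest, then the vertices of the other are covered by two disjoint cliques. That graph has $s\ge n-4$ by \eqref{eq:minor}, and we are done. Otherwise take $H$ as in Proposition~\ref{prop:reduce}, noting that $|H|=n-2\ge7$. If $s(H)$ and $s(H^c)$ are both at least $2$, then induction gives
\[s(G)+s(G^c)\ge s(H)+s(H^c)+2\ge n-1.\]
If one of them is at most $1$, then the other is at least $n-5$ by Proposition~\ref{prop:sparse}(2). Hence one of $s(G)$, $s(G^c)$ is at least $n-4$, while both are at least $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
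Let $n=|G|$. Assertion (1) is the first part of Theorem~\ref{thm:s}, and it implies \eqref{eq:sum} for $n\ge6$. The conjecture for $n\le5$ is proved, without a computer search, in \cite[Theorem 5.9]{LOS}.

Let $n\ge7$. Since $q(P_n)=n$ and $q(P_n^c)\ge2$, paths and their complements give equality in \eqref{eq:sum}. Conversely, suppose that equality holds. By (1), we have $q(G)=q_S(G)$ and $q(G^c)=q_S(G^c)$. By the second part of Theorem~\ref{thm:s}, we may then assume that $q(G)\ge n-1$.

Suppose that $G$ is not a path. Then $q(G)=n-1$, and $G$ has one of the two forms in Theorem~\ref{thm:n-1}. For the first form, Lemma~\ref{lem:univ} and Proposition~\ref{prop:sparse}(1) give $q_S(G^c)\le q_S(P_{n-1}^c)\le2$. For the second, $q_S(G^c)=2$ by Theorem~\ref{thm:T}. In both cases $q(G)+q(G^c)\le n+1$, a contradiction.
\end{proof}

\begin{remark}\label{rem:sharp}
Assertion (1) of Theorem~\ref{thm:main} fails for $P_5$. If $G$ has the form in Lemma~\ref{lem:six}, then both $G$ and $G^c$ have a unique shortest path with three edges. Hence $q(G),q(G^c)\ge4$ by \cite[Theorem 3.2]{AACFMN}, and assertion (2) fails at order $6$.
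\end{remark}

\section{The product}\label{sec:prod}

To prove Theorem~\ref{thm:product} we must add many vertices at the cost of a bounded number of eigenvalues. We do this by a sequence of generic choices, in the spirit of the orthogonal representations of Lov\'asz, Saks and Schrijver \cite{LSS}.

\begin{lemma}\label{lem:many}
Let $v_1,\dots,v_k$ be distinct vertices of $G$, and put $G_j=G-\{v_{j+1},\dots,v_k\}$. Suppose that, whenever $j<l$, the vertices $v_j$ and $v_l$ have at least $\lceil j/2\rceil+1$ common neighbours in $G_{j-1}$. Then $q_S(G)\le q_S(G_0)+2$.
\end{lemma}

\begin{proof}
Let $A_0$ be optimal for $G_0$, and choose $\lambda_-$ below and $\lambda_+$ above its spectrum. We construct matrices $A_j\in S(G_j)$ with the SSP by applying Lemma~\ref{lem:aug} with $\lambda_-$ and $\lambda_+$ alternately. We maintain the condition that both numbers are admissible for $N(v_l)\cap V(G_j)$, with respect to $A_j$, for all $l>j$. This holds for $j=0$.

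Given $A_{j-1}$, let $\lambda$ be the number whose turn it is. Define $E$, $L$ and $z=z(b)$ as in Lemma~\ref{lem:aug}, with $v=v_j$. Then $\dim E=\lceil j/2\rceil-1$. A \emph{test set} is a set $T=(N(v_l)\cap V(G_{j-1}))\setminus\{i\}$, where $l>j$ and $i$ is any vertex. The eigenspaces of $A_{j-1}$ for $\lambda_\pm$ restrict injectively to every test set. It suffices to arrange the same for $A_j$.

For each test set we have $|T\cap N(v_j)|>\dim E$, so some nonzero $b\in L$ is supported in $T$. The matrix $A_{j-1}-\lambda I$ is semidefinite with kernel $E$, so $b^Tz(b)\ne0$. On the other hand, $b^Tx=0$ for all $x\in E$. Hence $z(b)|_T\notin E|_T$. A generic $b\in L$ therefore has this last property for all test sets at once. Use such a $b$, and put $A_j=A(\tau)$.

Let $x_1,\dots,x_d$ be a basis of $E$, extended by a zero at $v_j$. The $\lambda$-eigenspace of $A_j$ has the basis
\[Q(\tau)x_1,\ \dots,\ Q(\tau)x_d,\ \tau^{-1}Q(\tau)e_{v_j}.\]
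As $\tau\to0$, the restrictions of these vectors to $T$ tend to the independent vectors $x_1|_T,\dots,x_d|_T,-z|_T$. So the restriction is injective for small $\tau\ne0$. For the other eigenspace it remains injective by continuity.
\end{proof}

In particular,
\begin{equation}\label{eq:batch}
q_S(G)\le q_S(G-U)+2
\end{equation}
whenever any two vertices of $U$ have more than $|U|$ common neighbours outside $U$. From now on we fix $\varepsilon=10^{-9}$.

\begin{lemma}\label{lem:dense}
If $G$ has order $m$ and maximum degree at most $2\varepsilon m$, then $q_S(G^c[U])\le6$ for some set $U$ with $|U|\ge m/4$.
\end{lemma}

\begin{proof}
We choose vertices $u_1,u_2,\dots$ in turn. Let $r_j(w)$ be the number of red neighbours of $w$ among $u_1,\dots,u_j$, and put $\Phi_j=\sum_w10^{8r_j(w)}$. After $j$ steps, call $w$ \emph{available} if it has not been chosen and $r_i(w)\le i/8$ for all $i\le j$.

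Suppose that $j\le m/4$ and that $\Phi_i\le2^im$ for all $i\le j$. At most $5^{-i}m$ vertices have $r_i(w)>i/8$, and $\sum_{i\ge1}5^{-i}=1/4$. So at least $m/2$ vertices are available. If $u_{j+1}$ is chosen uniformly among them, then it is a red neighbour of a given vertex with probability at most $4\varepsilon$. The expectation of $\Phi_{j+1}$ is thus at most $(1+4\varepsilon\cdot10^8)\Phi_j\le2\Phi_j$. We fix an available $u_{j+1}$ with $\Phi_{j+1}\le2\Phi_j$.

This produces a set $U$ of more than $m/4$ vertices. Put $v_j=u_{j+4}$. For $j<l$, the vertices $v_j$ and $v_l$ have at least $\frac34(j+3)\ge\lceil j/2\rceil+1$ common blue neighbours among $u_1,\dots,u_{j+3}$. Lemma~\ref{lem:many} gives $q_S(G^c[U])\le4+2$.
\end{proof}

\begin{proposition}\label{prop:dich}
There is an absolute constant $C_0$ such that, for every graph $G$ of order $n$ and every real $k$ with $1\le k\le\sqrt n$,
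\[q_S(G)\le C_0n/k\quad\text{or}\quad q_S(G^c)\le C_0k.\]
\end{proposition}

\begin{proof}
Put $p=\varepsilon/2$ and $K=p^{-6}$, which is an integer. All implied constants below are absolute. Call a set $U$ of vertices \emph{large} if $|U|\ge8^6Kn/k$. A vertex of $G$ is \emph{heavy for $U$} if it has at least $\varepsilon|U|$ red neighbours in $U$.

\emph{Case 1: some large set $U$ has fewer than $2Kk$ heavy vertices.}
Put $m=|U|$. Since $n/k\ge k$, at least $m/2$ vertices of $U$ are not heavy. Applying Lemma~\ref{lem:dense} to them gives $U_0\subseteq U$ with $|U_0|\ge m/8$ and $q_S(G^c[U_0])\le6$.

Any two non-heavy vertices outside $U_0$ have at least $m/8-2\varepsilon m>m/10$ common blue neighbours in $U_0$. Divide these vertices into $O(n/m)=O(k)$ sets of size at most $m/10$, and add the sets to $U_0$ using \eqref{eq:batch}. Then add the heavy vertices one at a time. This gives $q_S(G^c)=O(k)$.

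\emph{Case 2: every large set has at least $2Kk$ heavy vertices.}
We enlarge a set $W$, initially empty, in rounds, and bound the increase in $q_S(G[W])$. Suppose that $U=V(G)\setminus W$ is large at the start of a round. Put
\[m=|U|,\qquad\kappa=\bigl\lceil k\sqrt{m/n}\,\bigr\rceil.\]
Since $k\sqrt{m/n}\ge1$, we have $\kappa\le2k\sqrt{m/n}\le\min\{2k,2\sqrt m\}$. Choose a set $Z$ of $K\kappa$ vertices that are heavy for $U$, and add them to $W$ at a cost of at most $K\kappa$.

The round ends as soon as at least $pm$ vertices of $U$ have entered $W$. Until then, the remaining set $U'\subseteq U$ has $|U'|\ge m/2$, and each vertex of $Z$ has at least $p|U'|$ red neighbours in $U'$. We claim that $U'$ contains $\kappa$ vertices of which any two have more than $\kappa$ common red neighbours in $Z$.

The claim follows by dependent random choice \cite{FS}. Let $r\ge0$ be the largest integer with $p^r|U'|\ge2\kappa$, so that $p^r<8/(p\sqrt m)$. Choose $r$ vertices of $Z$ uniformly and independently, and let $X$ be the set of their common red neighbours in $U'$. By convexity, the expected size of $X$ is at least $p^r|U'|\ge2\kappa$. The expected number of pairs in $X$ with at most $\kappa$ common red neighbours in $Z$ is at most
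\[m^2K^{-r}=m^2p^{6r}\le8^6K/m\le1.\]
For some choice, deleting one vertex from each such pair leaves at least $2\kappa-1\ge\kappa$ vertices. This proves the claim.

By \eqref{eq:batch}, we can add these $\kappa$ vertices to $W$ at a cost of at most $2$. We repeat this until the round ends. As $k\le n/k$, the cost of the round is at most
\[K\kappa+2(pm/\kappa+1)=O\bigl((n/k)\sqrt{m/n}\,\bigr).\]
Each round multiplies $m$ by at most $1-p$, so these costs sum to $O(n/k)$. When $V(G)\setminus W$ is no longer large, we add its $O(n/k)$ vertices one at a time. Hence $q_S(G)=O(n/k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $n=|G|$, and assume that $b=q_S(G^c)\le q_S(G)$. Proposition~\ref{prop:dich} with $k=\sqrt n$ gives $b\le C_0\sqrt n$. If $b\le2C_0$, then $b\,q_S(G)\le2C_0n$. Otherwise $k=b/(2C_0)$ lies in $[1,\sqrt n]$, and the second alternative of the proposition fails for this $k$. Therefore $b\,q_S(G)\le2C_0^2n$.
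\end{proof}

\begin{remark}\label{rem:product}
For $1\le a<n$, let $G=P_a\cup P_{n-a}^c$, so that $q(G)\ge a$. The complement has an induced path on $n-a$ vertices, and every matrix of a path has simple eigenvalues. By interlacing, all multiplicities for $G^c$ are at most $a+1$, so $q(G^c)\ge n/(a+1)$. Theorem~\ref{thm:product} now shows that $q(G)=\Theta(a)$ and $q(G^c)=\Theta(n/a)$, uniformly in $a$. In particular, the largest value of $\min\{q(G),q(G^c)\}$ among graphs of order $n$ is $\Theta(\sqrt n)$.
\end{remark}

\begin{remark}
Our constant in Theorem~\ref{thm:product} is very large, and we have not determined the best one. Paths show that it is at least $2$, even for large orders. It would be interesting to know whether $q(G)q(G^c)\le2|G|$ for all sufficiently large graphs.
\end{remark}

\end{document}
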